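\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Lst}{\mathsf{L}^{st}_{\Pi}}
\newcommand{\Lts}{\mathsf{L}^{ts}_{\Pi}}

\title{Extracting Connectives from Many-Valued Consequence\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given the truth tables of a finite-valued logic, can one tell whether it has a conditional, that is, whether for all formulae $A$ and $B$ some formula obeys the sequent rules for $A\to B$? We prove that no algorithm can. The problem is undecidable for $15$-valued logics with strict-tolerant consequence, and for $15$-valued logics with tolerant-strict consequence. It remains so if only the single-conclusion deduction theorem is required. With at most $17$ values, the same holds for conjunction, disjunction, negation, and every classical connective other than the constants and the projections. In contrast, the existence of formulae obeying Gentzen's rules is decidable for logics that are both reflexive and transitive. The proof also shows that functional completeness becomes undecidable once inputs and outputs are coded by different truth values.
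\end{abstract}

\noindent{\small\textbf{Keywords:} many-valued logic; mixed consequence; deduction theorem; Gentzen-regular connectives; functional completeness; undecidability; tilings}

\section{Introduction: finding a conditional in a finite-valued logic}

Classical logic contains a formula that expresses what it takes for $B$ to follow from $A$: we have $\Gamma,A\vdash B$ exactly when $\Gamma\vdash A\supset B$. A logic given by other truth tables may or may not contain such a formula. Chemla and \'Egr\'e \cite{CE} study this matter for \emph{mixed} consequence relations, in which premises and conclusions have their own sets of designated values, and for intersections of such relations. The class includes strict-tolerant consequence $st$, which need not be transitive, and tolerant-strict consequence $ts$, which need not be reflexive \cite{Cob,Fra,Mal}. They characterize the relations that admit a truth function obeying Gentzen's rules for the conditional, for conjunction, or for disjunction. Their criteria can be checked mechanically, and they offer them as a contribution to the project of extracting connectives from consequence relations \cite{BW}.

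These criteria say which connectives can be \emph{added} to a logic that has a constant for each truth value. They do not say which connectives a given logic \emph{already has}. Among the open issues listed in \cite{CE} are languages of limited expressive power, single conclusions, and conditionals that only satisfy the deduction theorem. We take up the extraction problem in this generality. As in Koslow's account of the logical operators \cite{Kos}, we say that a logic has a conditional if, for all $A$ and $B$, some formula of the logic stands in the right consequence relations to $A$ and $B$. This notion mentions nothing but the consequence relation. In particular, the formula need not be obtained from $A$ and $B$ by filling in a fixed schema.

Our main result is that this problem is undecidable. We construct logics that fall into two extreme cases. In the first, the logic has all the classical connectives, with their full Gentzen rules. In the second, it has no conjunction, no disjunction, and no conditional, not even one that satisfies the single-conclusion deduction theorem. No algorithm tells the two cases apart, although the truth values and the designated values are fixed and only the truth tables vary. The structural rules are decisive here. For logics that are reflexive and transitive, the existence of a Gentzen connective is decidable. Dropping either assumption makes it undecidable.

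Let us relate this to earlier work. Deduction theorems given by schemata have a developed algebraic theory \cite{Cze}, and Gentzen-regular truth tables for three-valued languages without constants are studied in \cite{DaRe}. We know of no earlier undecidability result for the existence of connectives in a logic given by finite truth tables. Other properties of finite algebras are known to be undecidable, such as being finitely based \cite{McK} or finitely related \cite{Moo}.

Closest to our method is the work of Larrauri \cite{Lar}, who reduces tiling problems to the existence of polymorphisms of unbounded arity satisfying prescribed identities. We cannot prescribe identities, and we obtain a grid from parity instead. The underlying arithmetic also appears in recent work of Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite{BHJN}, who count modulo powers of $2$ to show that Boolean algebras with a parity map have no precompact Ramsey expansion. Our contribution at this point is a finite list of local conditions that \emph{forces} arbitrarily large grids. We also borrow two classical devices: interpolation by near-unanimity operations \cite{BP}, and the representation of Boolean functions as sums of parities modulo $3$, with the accompanying degree argument \cite{Smo,BST}.

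Section~\ref{sec:logics} gives the definitions, settles the decidable cases, and states the main theorem. Section~\ref{sec:parity} contains the combinatorial core. Section~\ref{sec:logic} turns it into a logic, and Section~\ref{sec:undec} derives the undecidability results.

\section{Logics and operators}\label{sec:logics}

\subsection{Languages and consequence relations}

We write $[n]$ for $\{1,\dots,n\}$, and $\mathbb N$ includes $0$.

\begin{definition}[Finite-valued logic]
A \emph{finite-valued logic} is given by a finite set $\V$ of truth values, finitely many connectives with truth functions on $\V$, and finitely many pairs $(\D_p,\D_c)$ of sets of designated values. Formulae are built from atoms $p_1,p_2,\dots$, and every assignment of values to the atoms extends to a valuation. A valuation $v$ \emph{refutes} the sequent $\Gamma\vdash\Delta$ if $v(\Gamma)\subseteq\D_p$ and $v(\Delta)\cap\D_c=\emptyset$ for one of the pairs. The sequent holds if no valuation refutes it.

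The logic is \emph{mixed} if there is only one pair. In that case $v$ \emph{accepts} $A$ if $v(A)\in\D_p$, and \emph{rejects} $A$ if $v(A)\notin\D_c$.
\end{definition}

Every such consequence relation is monotonic and closed under substitution. We call it \emph{reflexive} if $A\vdash A$ always holds, and \emph{transitive} if it satisfies Cut: $\Gamma\vdash A,\Delta$ and $\Gamma,A\vdash\Delta$ together imply $\Gamma\vdash\Delta$. A mixed logic is reflexive if $\D_p\subseteq\D_c$, and transitive if $\D_c\subseteq\D_p$.

\subsection{Gentzen operators and deduction operators}

We use the regularity rules of \cite{CE}, restricted to those that classical connectives obey.

\begin{definition}[Classical rule]
A tuple $\varepsilon\in\{0,1\}^r$ \emph{matches} a pair $(P,Q)$ of subsets of $[r]$ if it is $1$ on $P$ and $0$ on $Q$. A \emph{classical rule} for a truth function $c:\{0,1\}^r\to\{0,1\}$, with $r\geq1$, consists of two sets $\B^p,\B^c$ of such pairs, where $c(\varepsilon)=1$ iff $\varepsilon$ matches a pair in $\B^p$, and $c(\varepsilon)=0$ iff $\varepsilon$ matches a pair in $\B^c$.

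Write $A_P$ for $\{A_i:i\in P\}$. A formula $C$ \emph{obeys the rule} for $A_1,\dots,A_r$ if, for all $\Gamma$ and $\Delta$,
\begin{align*}
\Gamma,C\vdash\Delta &\quad\text{iff}\quad \Gamma,A_P\vdash A_Q,\Delta\ \text{ for all }(P,Q)\in\B^p,\\
\Gamma\vdash C,\Delta &\quad\text{iff}\quad \Gamma,A_P\vdash A_Q,\Delta\ \text{ for all }(P,Q)\in\B^c.
\end{align*}
\end{definition}

For instance, Gentzen's rule for the conditional has $\B^p=\{(\emptyset,\{1\}),(\{2\},\emptyset)\}$ and $\B^c=\{(\{1\},\{2\})\}$.

\begin{definition}[Operators]
An \emph{operator} for a classical rule is a map $O$ from $r$-tuples of formulae to formulae such that $O(A_1,\dots,A_r)$ always obeys the rule for $A_1,\dots,A_r$. A \emph{deduction operator} is a binary map $O$ such that, for all $A,B$ and all finite $\Gamma$,
\[
\Gamma\vdash O(A,B)\quad\text{iff}\quad\Gamma,A\vdash B.
\]
An operator is \emph{schematic} if it consists in substituting its arguments for the atoms of one formula $C(p_1,\dots,p_r)$.
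\end{definition}

An operator for the conditional is in particular a deduction operator. Operators that are not schematic occur in familiar logics.

\begin{example}
Consider the fragment of classical logic with $\wedge,\vee,\top,\bot$, whose formulae express the monotone Boolean functions. Let $O(A,B)$ be true at $x$ iff every $y\geq x$ that makes $A$ true makes $B$ true. This is a deduction operator. No deduction operator is schematic, since $O(p_1,p_2)$ must be equivalent to $p_2$, whereas $O(p_1,p_1)$ must be equivalent to $\top$.
\end{example}

\subsection{Two decidable cases}

The next two results use standard arguments. They show where the difficulty has to lie.

\begin{theorem}\label{th:schematic}
It is decidable whether a finite-valued logic has a schematic operator for a given classical rule, and whether it has a schematic deduction operator.
\end{theorem}

\begin{proof}
In a fixed number of atoms there are finitely many formulae up to equality of truth tables, and they can be listed. So it suffices to test one candidate $C(p_1,\dots,p_r)$. The requirement on $C$ is a finite list of implications, each leading from finitely many sequents to one sequent. Suppose that an instance fails, and let $v$ refute its conclusion. Identify atoms that have the same value under $v$. The premises still hold, and the conclusion is still refuted. Hence only instances in $|\V|$ atoms need testing, and these are finite in number up to equality of truth tables.
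\end{proof}

\begin{theorem}\label{th:tarskian}
If a reflexive and transitive finite-valued logic has an operator for a classical rule, it has a schematic one. For such logics the existence of an operator is therefore decidable.
\end{theorem}

\begin{proof}
Fix $A_1,\dots,A_r$. Let $\Gamma\vdash_\varepsilon\Delta$ abbreviate $\Gamma,\{A_i:\varepsilon_i=1\}\vdash\{A_i:\varepsilon_i=0\},\Delta$. By Cut and monotonicity, $\Gamma\vdash\Delta$ iff $\Gamma\vdash_\varepsilon\Delta$ for all $\varepsilon$. The sequent $\Gamma,A_P\vdash_\varepsilon A_Q,\Delta$ is the same as $\Gamma\vdash_\varepsilon\Delta$ if $\varepsilon$ matches $(P,Q)$, and holds by reflexivity otherwise. We claim that $C$ obeys the rule iff
\begin{equation}\label{eq:axioms}
{}\vdash_\varepsilon C\ \text{ whenever }c(\varepsilon)=1,\qquad\text{and}\qquad C\vdash_\varepsilon{}\ \text{ whenever }c(\varepsilon)=0.
\end{equation}
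Suppose that $C$ obeys the rule. If $c(\varepsilon)=1$, then $\varepsilon$ matches no pair in $\B^c$, so $\vdash_\varepsilon C$. The other half is dual.

Conversely, assume \eqref{eq:axioms}. Then $\Gamma,C\vdash_\varepsilon\Delta$ holds outright if $c(\varepsilon)=0$, and is equivalent to $\Gamma\vdash_\varepsilon\Delta$ by Cut if $c(\varepsilon)=1$. So both sides of the premise rule say that $\Gamma\vdash_\varepsilon\Delta$ whenever $c(\varepsilon)=1$. The conclusion rule is dual.

Now \eqref{eq:axioms} is preserved under substitution. We therefore obtain a schema by taking $O(p_1,\dots,p_r)$ and replacing any other atoms in it by $p_1$.
\end{proof}

\subsection{The main result}

\begin{theorem}[Main theorem]\label{th:main}
Fix a classical rule whose truth function depends on at least two arguments, such as the rule for the conditional, for conjunction, or for disjunction. The following problems are undecidable, both for reflexive mixed $15$-valued logics and for transitive mixed $15$-valued logics:
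\begin{enumerate}
\item[(a)] whether the logic has an operator for that rule;
\item[(b)] whether the logic has a deduction operator.
\end{enumerate}
For a rule whose truth function is the negation of one of its arguments, problem (a) is undecidable for reflexive mixed $17$-valued logics.
\end{theorem}

The plan is as follows. Our logics can add parities of atoms modulo $3$. If parities of arbitrarily many atoms are available, these sums express everything. If not, they are polynomials of bounded degree. We arrange that a parity can only be expressed together with a certificate, and that certificates exist for arbitrarily many atoms iff a given tiling problem has a solution.

\section{Parity colorings}\label{sec:parity}

\subsection{Forbidden patterns}

From now on, $k\geq2$ and $\Pi$ is a set of $k\times k$ matrices over $\{0,1\}$. We call $\Pi$ \emph{solvable} if there is an array $T:\mathbb N^2\to\{0,1\}$ in which no block of $k$ consecutive rows and $k$ consecutive columns belongs to $\Pi$.

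\begin{fact}\label{fact:berger}
It is undecidable, given $k$ and $\Pi$, whether $\Pi$ is solvable.
\end{fact}

\begin{proof}
Berger \cite{Ber} proved it undecidable whether a finite set of Wang tiles tiles the plane, or equivalently a quadrant. We recall the usual binary recoding. Number the tiles $1,\dots,s$, put $\ell=s+3$, and code tile $t$ by the $\ell\times\ell$ block with $1$s exactly at $(0,0)$, $(0,1)$ and $(1,t)$. Take $k=3\ell$, and forbid the matrices that do not occur in the code of a correctly tiled $4\times4$ square. A tiling yields a solution. Conversely, in a solution the pairs of horizontally adjacent $1$s mark out a grid of blocks, and adjacent blocks code matching tiles.
\end{proof}

\subsection{Legal functions}

Let $Z=\{0,1,2\}$ be the field of integers modulo $3$. Let $K=\{0,1\}^2$ be a set of four \emph{colors}. The first component of a color is its \emph{link bit}, and the second is its \emph{data bit}. Put $U=Z\cup K$, and let $U^*=\{u^*:u\in U\}$ be a disjoint copy of $U$, whose elements we call \emph{starred}. Our fifteen truth values will be
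\[
\V=U\cup U^*\cup\{\#\}.
\]
A \emph{point} is an element of $(U^*)^n$. For disjoint $a,b\subseteq[n]$, let $\pt ab$ be the point with $1^*$ on $a$, $2^*$ on $b$, and $0^*$ elsewhere.

Consider a function $f:(U^*)^n\to\V$. When $f\pt ab\in K$, we write $d(a,b)$ for its data bit, and we write $a\sim b$ if its link bit is $1$. A set $a$ is \emph{odd} if $d(a,\emptyset)=1$. A \emph{chain} is a sequence $a_1\subseteq\dots\subseteq a_j$ such that $a_i\sim a_{i+1}\setminus a_i$ for all $i<j$. Here are five conditions on $f$. The sets in them may be empty.

\begin{description}
\item[C0] For every $a$ and every $\kappa\in K$: $f\pt a\emptyset=\kappa$ iff $f\pt\emptyset a=\kappa$.
\item[C1] If $a,b$ are disjoint, then $d(a\cup b,\emptyset)\equiv d(a,\emptyset)+d(b,\emptyset)\pmod 2$.
\item[C2] If $a_1,a_2,a_3$ are pairwise disjoint and odd, then $a_i\sim a_j$ for some $i<j$.
\item[C3] If $a_1,\dots,a_6$ are pairwise disjoint and $a_i\sim a_j$ for all $i<j$, then the three sets $b_i=a_{2i-1}\cup a_{2i}$ satisfy $b_i\sim b_j$ for some $i<j$.
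\item[C4] If $a_1\subseteq\dots\subseteq a_k$ and $b_1\subseteq\dots\subseteq b_k$ are chains and $a_k\cap b_k=\emptyset$, then the matrix $(d(a_i,b_j))_{i,j}$ is not in $\Pi$.
\end{description}

An \emph{instance} of C1--C4 is a choice of sets with the stated inclusions and disjointness. It refers to the values of $f$ at no more than $3$, $6$, $18$ and $k^2+2k-2$ points respectively. Put $q=(k+3)^2$, which exceeds all four numbers.

\begin{definition}[Legal function, coloring]
A function $f:(U^*)^n\to\V$ is \emph{legal} if it satisfies C0, and satisfies every instance of C1--C4 at all of whose points it takes values in $K$. A \emph{coloring} is a function $(U^*)^n\to K$.
\end{definition}

Legality depends only on the values at the points $\pt ab$.

\begin{fact}\label{fact:minor}
Let $f$ be legal and let $g(x_1,\dots,x_n)=f(y_1,\dots,y_m)$, where each $y_j$ is one of the $x_i$ or the constant $0^*$. Then $g$ is legal.
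\end{fact}

\begin{proof}
Let $h(a)$ be the set of those $j$ such that $y_j$ is $x_i$ for some $i\in a$. Then $g\pt ab=f\pt{h(a)}{h(b)}$. The map $h$ preserves the empty set, unions, intersections and differences. So it sends each instance of a condition for $g$ to an instance of the same condition for $f$.
\end{proof}

\subsection{Legality: the key result}

By C1, a legal coloring satisfies $d(a,\emptyset)\equiv|a\cap S|\pmod2$, where $S=\{i:\{i\}\text{ is odd}\}$. We call $S$ its \emph{support}. A set $S\subseteq[n]$ is \emph{realizable} if it is the support of an $n$-ary legal coloring.

Our conditions survive the identification of variables, so they cannot speak of adding exactly one element to a set. The grid is indexed instead by the exponent of $2$ in the size of a set.

\begin{theorem}\label{th:key}\
\begin{enumerate}
\item[(i)] Every set with at most one element is realizable.
\item[(ii)] If $\Pi$ is solvable, then every $S\subseteq[n]$ is realizable, for every $n$.
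\item[(iii)] If $\Pi$ is not solvable, there is an $N\geq1$, independent of $n$, such that every realizable set has at most $N$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), put $\mu(a)=|a\cap S|$, and give the color $(0,0)$ to all points not of the form $\pt ab$.

(i) Let all link bits be $0$, and let $d(a,b)$ be $\mu(a)+\mu(b)$ modulo $2$. Then C0 and C1 hold. C2 is vacuous because no two odd sets are disjoint. C3 and C4 are vacuous because $a\sim b$ never holds.

(ii) Let $T$ be a solution. Write a positive integer $x$ as $2^{\nu(x)}y$ with $y$ odd, and let its \emph{type} be the pair $(\nu(x),\,y\bmod4)$. There are two types for each value of $\nu$. Moreover,
\begin{equation}\label{eq:succ}
\text{if $x$ and $x'$ have the same type, then }\nu(x+x')=\nu(x)+1,
\end{equation}
since two odd numbers that agree modulo $4$ have a sum congruent to $2$ modulo $4$. Put $a\sim b$ iff $\mu(a)$ and $\mu(b)$ are positive and have the same type, and put
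\[
d(a,b)=\begin{cases}T\bigl(\nu(\mu(a)),\nu(\mu(b))\bigr)&\text{if }\mu(a),\mu(b)>0,\\ (\mu(a)+\mu(b))\bmod2&\text{otherwise.}\end{cases}
\]
C0 and C1 are immediate. In C2, the three numbers $\mu(a_i)$ are odd, so two have the same type. In C3, the three numbers $\mu(b_i)$ have the same $\nu$ by \eqref{eq:succ}, so again two have the same type. Finally, \eqref{eq:succ} shows that $\nu(\mu(a_i))$ increases by exactly one at each step of a chain. The matrix in C4 is thus a block of $T$, and is not in $\Pi$.

(iii) By compactness, there is an $L\geq k$ such that every binary $L\times L$ matrix has a block in $\Pi$. Put $N_1=1$. By Ramsey's theorem, choose $N_{j+1}$ so that every graph on $N_{j+1}$ vertices has an independent set of size $3$ or a clique of size $2N_j$.

Fix a legal coloring with support $S$. Call a sequence of pairwise disjoint sets \emph{crowded} if among any three of its terms there are two, $a$ earlier than $a'$, with $a\sim a'$. We claim that in every crowded sequence of length $N_j$, some term begins a chain of length $j$ whose members lie within the union of the sequence.

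This is trivial for $j=1$. A crowded sequence of length $N_{j+1}$ has a subsequence $a_1,\dots,a_{2N_j}$ with $a_i\sim a_{i'}$ for all $i<i'$. By C3, the unions $a_{2i-1}\cup a_{2i}$ form a crowded sequence of length $N_j$. By induction, one of these unions begins a chain of length $j$. Placing the corresponding $a_{2i-1}$ in front gives a chain of length $j+1$. This proves the claim.

Suppose now that $|S|\geq2N_L$. By C2, any sequence of distinct singletons from $S$ is crowded. Apply the claim to two disjoint subsets of $S$ of size $N_L$. We obtain chains $a_1,\dots,a_L$ and $b_1,\dots,b_L$ with $a_L\cap b_L=\emptyset$. By C4, the $L\times L$ matrix $(d(a_i,b_j))_{i,j}$ has no block in $\Pi$, a contradiction. So we may take $N=2N_L$.
\end{proof}

\section{A fifteen-valued strict-tolerant logic}\label{sec:logic}

\subsection{Designated values and connectives}

The logic $\Lst$ has the truth values $\V$, with
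\[
\D_p=\{1,1^*\},\qquad \D_c=\V\setminus\{0,0^*\}.
\]
This is the relation $st$, with two values in the role of truth, two in the role of falsity, and eleven in the role of the middle value.

To each value $x\neq\#$ we attach a number $\overline x\in Z$. For $u\in Z$ we put $\overline u=u$. For a color $u$ with data bit $d$ we put $\overline u=(-1)^d$. In both cases $\overline{u^*}=\overline u$. Let $m=7^q$. The connectives are as follows.
\begin{itemize}
\item For each $m$-ary legal coloring $f$, there is an $m$-ary connective $R_f$. It agrees with $f$ when all its arguments are starred, and yields $\#$ otherwise.
\item The $(q+1)$-ary connective $\vote$ yields the color $\kappa$ if at least $q$ of its arguments belong to $\{\kappa,\kappa^*\}$. It yields $\#$ if there is no such color.
\item The sum $x\oplus y$ is $\#$ if $x$ or $y$ is $\#$. Otherwise it is $\overline x+\overline y$.
\item The switch $\sw(z,x,y)$ is $\#$ if $z$ is not starred, or if $x$ or $y$ is $\#$. Otherwise it is $\overline x$ when $z\in\{0^*,1^*\}$, and $\overline y$ for the other starred $z$.
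\end{itemize}
There are finitely many connectives, and their tables can be computed from $\Pi$. No connective ever yields a starred value. Hence $R_f$ is only of use when applied to atoms, and short parities cannot be fed back into it to make longer ones.

Call a valuation \emph{starred} if it gives a starred value to every atom.

\begin{theorem}\label{th:starred}
If a sequent of $\Lst$ is refuted, it is refuted by a starred valuation.
\end{theorem}

\begin{proof}
Let $\preceq$ be the partial order on $\V$ generated by $\#\preceq x$ for all $x$, and $u\preceq u^*$ for all $u\in U$. If a connective yields a value other than $\#$, it yields the same value when its arguments are increased. So all connectives are monotone. Every valuation therefore lies below a starred one, on all formulae. The sets $\{1,1^*\}$ and $\{0,0^*\}$ are closed upward, so acceptance and rejection are preserved.
\end{proof}

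Accordingly, we view a formula in the atoms $p_1,\dots,p_n$ as a function $(U^*)^n\to\V$, and say that it \emph{defines} this function.

\subsection{What the logic can express}

\begin{theorem}\label{th:colorings}
Every legal coloring is defined by a formula.
\end{theorem}

\begin{proof}
We use the argument of Baker and Pixley \cite{BP}. Let $f$ be an $n$-ary legal coloring. We show by induction on $|X|$ that for each set $X$ of points, some formula agrees with $f$ on $X$.

Suppose that $|X|\leq q$. Call $i,i'\in[n]$ equivalent if $x_i=x_{i'}$ for all $x\in X$. There are at most $7^q=m$ classes, so some map $\sigma:[n]\to[m]$ has these classes as its nonempty fibers. By Fact~\ref{fact:minor}, $g(y_1,\dots,y_m)=f(y_{\sigma(1)},\dots,y_{\sigma(n)})$ is a legal coloring. Choose $i_j\in\sigma^{-1}(j)$, or $i_j=1$ if this set is empty. Then $R_g(p_{i_1},\dots,p_{i_m})$ agrees with $f$ on $X$.

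Suppose that $|X|>q$. Choose distinct points $x^0,\dots,x^q\in X$, and formulae $F_j$ that agree with $f$ on $X\setminus\{x^j\}$. At each point of $X$, at least $q$ of the $F_j$ agree with $f$. So $\vote(F_0,\dots,F_q)$ agrees with $f$ on $X$.
\end{proof}

For $a\subseteq[n]$, let $\xi_i(a)$ be $1$ if $i\in a$ and $0$ otherwise. Every function from the subsets of $[n]$ to $Z$ is a unique multilinear polynomial in $\xi_1,\dots,\xi_n$, and so has a \emph{degree}. The parity function
\[
\chi_S(a)=(-1)^{|a\cap S|}=\prod_{i\in S}\bigl(1+\xi_i(a)\bigr)
\]
has leading monomial $\prod_{i\in S}\xi_i$. Hence the $\chi_S$ form a basis of the space of all these functions.

Let $W_n$ be the span of the $\chi_S$ with $S$ realizable. By Theorem~\ref{th:key}, $W_n$ always contains the functions of degree at most $1$. If $\Pi$ is solvable, it contains all functions.

\begin{theorem}\label{th:express}
Let $\varphi:(U^*)^n\to Z$. Suppose that there are $w_1,w_2\in W_n$ such that $\varphi\pt a\emptyset=w_1(a)$ for all $a$, and $\varphi\pt\emptyset a=w_2(a)$ for all $a\neq\emptyset$. Then $\varphi$ is defined by a formula. In particular, if $\Pi$ is solvable or $n=1$, every $\varphi$ is so defined.
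\end{theorem}

\begin{proof}
First consider a function $\psi:(U^*)^n\to Z$ such that $\psi\pt a\emptyset=\psi\pt\emptyset a=w(a)$ for all $a$, where $w\in W_n$. Write $w=\chi_{S_1}+\dots+\chi_{S_t}$ with each $S_j$ realizable, allowing repetitions and $t=0$. Let $f_j$ be a legal coloring with support $S_j$. By C0, the difference $\psi-\sum_j\overline{f_j}$ vanishes at all points $\pt a\emptyset$ and $\pt\emptyset a$.

Every element of $Z$ is a sum of three terms $\pm1$, and $0=1+1+1$. So the difference equals $\overline{g_1}+\overline{g_2}+\overline{g_3}$ for colorings $g_i$ that have link bit $0$ everywhere, and data bit $0$ at all points $\pt a\emptyset$ and $\pt\emptyset a$. These colorings satisfy C0 and C1, and they satisfy C2--C4 vacuously. By Theorem~\ref{th:colorings}, some formula defines
\[
\psi=g_1\oplus g_2\oplus g_3\oplus f_1\oplus\dots\oplus f_t.
\]

For the general case, let $\psi_e$, for $e=1,2$, take the value $w_e(a)$ at both $\pt a\emptyset$ and $\pt\emptyset a$, and agree with $\varphi$ elsewhere. Let $F_e$ define $\psi_e$. Then $F_1$ agrees with $\varphi$ on $\{0^*,1^*\}^n$, and $F_2$ agrees with $\varphi$ outside this set. Put $G_0=F_1$ and $G_i=\sw(p_i,G_{i-1},F_2)$. Then $G_n$ defines $\varphi$.
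\end{proof}

For each $u\in U^*$ we thus have a formula $\theta_u(p)$ whose value is $1$ when $p$ has the value $u$, and $0$ when $p$ has any other starred value. These formulae allow us to test an operator at a single valuation.

\begin{corollary}\label{cor:pointwise}
Let $v$ be a starred valuation.
\begin{enumerate}
\item[(i)] Suppose that $C$ obeys a classical rule for $A_1,\dots,A_r$. Then $v$ accepts $C$ iff it refutes $A_P\vdash A_Q$ for some $(P,Q)\in\B^p$, and $v$ rejects $C$ iff it refutes $A_P\vdash A_Q$ for some $(P,Q)\in\B^c$.
\item[(ii)] If $O$ is a deduction operator, then $v$ rejects $O(A,B)$ iff it accepts $A$ and rejects $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Gamma$ consist of the formulae $\theta_{v(p)}(p)$, for the finitely many atoms $p$ occurring in the formulae concerned. A starred valuation accepts all of $\Gamma$ iff it agrees with $v$ on these atoms. Apply the rule, or the deduction theorem, with this $\Gamma$ and no side conclusions, and use Theorem~\ref{th:starred}.
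\end{proof}

\subsection{What the logic cannot express}

\begin{theorem}\label{th:legal}
Every formula $F$ in $p_1,\dots,p_n$ defines a legal function. Moreover, for every $a$, $F\pt a\emptyset=\#$ iff $F\pt\emptyset a=\#$.
\end{theorem}

\begin{proof}
We argue by induction on $F$. At a point $\pt ab$, atoms have values in $\{0^*,1^*,2^*\}$ and compound formulae have unstarred values. In particular, no formula has a starred color there.
\begin{itemize}
\item An atom takes neither a color nor $\#$ at these points, so both claims hold.
\item A sum or a switch never takes a color, so it is legal. A switch with a compound first argument is constantly $\#$. In the remaining cases, the value is $\#$ iff one of the last two arguments is $\#$, and the second claim follows by induction.
\item A formula $R_f(F_1,\dots,F_m)$ is constantly $\#$ if some $F_j$ is compound. Otherwise it defines a coloring, which is legal by Fact~\ref{fact:minor}.
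\item Let $F=\vote(F_0,\dots,F_q)$. Its value at $\pt ab$ depends only on which arguments take which colors there. By C0 for the arguments, $F\pt a\emptyset=F\pt\emptyset a$. This gives C0 and the second claim. Now take an instance of C1--C4 at all of whose points $F$ takes colors. There are at most $q$ such points, and at each of them at most one argument differs from $F$. So one of the $q+1$ arguments agrees with $F$ at all of them. That argument is legal, so $F$ satisfies the instance.\qedhere
\end{itemize}
\end{proof}

Call a formula $F$ in $p_1,\dots,p_n$ \emph{total} if $F\pt ab\neq\#$ for all disjoint $a,b$. Let $\rho_F(a)$ be $1$ if $F$ is rejected at $\pt a\emptyset$, and $0$ otherwise.

\begin{theorem}\label{th:degree}
Suppose that $\Pi$ is not solvable, and let $N$ be as in Theorem~\ref{th:key}(iii). For every total formula $F$, the function $\rho_F$ has degree at most $2N$.
\end{theorem}

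\begin{proof}
We first show by induction that $w_F(a)=\overline{F\pt a\emptyset}$ has degree at most $N$ whenever $F$ is total. For an atom, $w_{p_i}=\xi_i$. If $G\oplus H$ is total, then $G$ and $H$ are total and $w_{G\oplus H}=w_G+w_H$. If $F=\sw(E,G,H)$ is total, then $E$ is an atom, $G$ is total, and $w_F=w_G$.

If the main connective of $F$ is some $R_f$ or $\vote$, then $F$ takes a color at every point $\pt ab$. By Theorem~\ref{th:legal}, it agrees at these points with a legal coloring. Thus $w_F=\chi_S$ for a realizable $S$, and $|S|\leq N$. This completes the induction.

In this last case $\rho_F$ is constant, since $\D_c$ does not distinguish between colors. In the other cases, whether $F$ is rejected at $\pt a\emptyset$ depends only on $w_F(a)$. Every function $Z\to Z$ is a polynomial of degree at most $2$, so $\rho_F$ has degree at most $2N$.
\end{proof}

\section{Undecidability results}\label{sec:undec}

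Theorem~\ref{th:main} follows from Fact~\ref{fact:berger} together with Theorems~\ref{th:st}, \ref{th:ts} and~\ref{th:neg} below.

\subsection{Strict-tolerant consequence}

\begin{theorem}\label{th:st}\
\begin{enumerate}
\item[(i)] If $\Pi$ is solvable, $\Lst$ has an operator for every classical rule, and hence a deduction operator.
\item[(ii)] If $\Pi$ is not solvable, $\Lst$ has no deduction operator.
\item[(iii)] If $\Pi$ is not solvable, $\Lst$ has no operator for any classical rule whose truth function depends on at least two arguments.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A_1,\dots,A_r$ be formulae in $p_1,\dots,p_n$. Let $X^p$ be the set of points that refute $A_P\vdash A_Q$ for some $(P,Q)\in\B^p$, and define $X^c$ likewise from $\B^c$. These sets are disjoint. Indeed, given a point, put $\varepsilon_i=1$ iff it accepts $A_i$. No formula is both accepted and rejected, so $\varepsilon$ matches every pair refuted at that point. It cannot match both a pair in $\B^p$ and a pair in $\B^c$.

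Let $\varphi$ be $1$ on $X^p\setminus X^c$, $0$ on $X^c\setminus X^p$, and $2$ elsewhere. By Theorem~\ref{th:express}, some formula $C$ defines $\varphi$. It is accepted exactly on $X^p$ and rejected exactly on $X^c$. So a starred valuation refutes $\Gamma,C\vdash\Delta$ iff it refutes $\Gamma,A_P\vdash A_Q,\Delta$ for some $(P,Q)\in\B^p$, and similarly for the conclusion rule. By Theorem~\ref{th:starred}, $C$ obeys the rule.

(ii) Suppose that $O$ is a deduction operator, and take $n>2N$. Let $B_0$ define the constant $0$. For $i\in[n]$, let $A_i$ take the value $0$ at the points $\pt a\emptyset$ with $i\in a$, and $1$ at all other points. These formulae exist by Theorem~\ref{th:express}; for $A_i$, take $w_1=1-\xi_i$ and $w_2=1$. Put $B_i=O(A_i,B_{i-1})$. By Corollary~\ref{cor:pointwise}(ii), a starred valuation rejects $B_n$ iff it accepts all of $A_1,\dots,A_n$.

Let $F$ result from $B_n$ by replacing any atoms other than $p_1,\dots,p_n$ by $p_1$. Then $F$ is rejected at all points except the points $\pt a\emptyset$ with $a\neq\emptyset$, where it is not rejected. So these are the only points at which it could take the value $\#$. But it does not take that value at any $\pt\emptyset a$, and by Theorem~\ref{th:legal} it is total. Now $\rho_F=\prod_{i\leq n}(1-\xi_i)$ has degree $n$, contradicting Theorem~\ref{th:degree}.

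(iii) Suppose that $O$ is an operator for a rule for $c$. As a multilinear polynomial over $Z$, the function $c$ has degree $e\geq2$. This is because an affine function with two nonzero linear coefficients takes all three values on $\{0,1\}^r$.

Call a formula \emph{bivalent} if every starred valuation either accepts it or rejects it, but not both. The formulae $\theta_{1^*}(p_i)$ are bivalent. By Corollary~\ref{cor:pointwise}(i), $O$ maps bivalent formulae to a bivalent formula, whose acceptance is computed from theirs by $c$.

Apply $O$ along a complete $r$-ary tree of height $h$, whose leaves are $\theta_{1^*}(p_1),\dots,\theta_{1^*}(p_n)$ with $n=r^h$. In the result, replace any other atoms by $p_1$. We obtain a bivalent, hence total, formula $F$ such that $1-\rho_F$ is the $h$-fold composition of $c$ with itself on distinct variables.

This composition has degree $e^h$. Indeed, substitute into $c$ polynomials of degree $e'\geq1$ in pairwise disjoint blocks of variables. Each monomial of $c$ of degree $e$ produces terms of degree $ee'$. Those produced by different monomials involve different sets of blocks, so they do not cancel. For $e^h>2N$ we contradict Theorem~\ref{th:degree}.
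\end{proof}

The operators obtained in (i) are computable, and can be chosen so as to introduce no new atoms. Imposing these requirements therefore does not make the problem decidable.

\subsection{Tolerant-strict consequence}

The logic $\Lts$ has the same fifteen values, with the two sets of designated values exchanged:
\[
\D_p=\V\setminus\{0,0^*\},\qquad\D_c=\{1,1^*\}.
\]
We make two changes to the connectives. First, an unstarred value in any argument of $R_f$, or in the first argument of $\sw$, is now treated as $0^*$. Second, we add a connective $\sw'(z,x,y)$. It yields $\#$ if $x$ or $y$ is $\#$. Otherwise it yields $\overline x$ when $z$ is starred, and $\overline y$ when $z$ is not.

\begin{theorem}\label{th:ts}
All three statements of Theorem~\ref{th:st} hold for $\Lts$.
\end{theorem}

\begin{proof}
We go through the steps of the preceding argument.

\emph{Valuations.} Put $M=U^*\cup\{\#\}$. Order $\V$ by $u\preceq\#$ for $u\in U$, with no other strict inequalities. Every connective takes its values in $U\cup\{\#\}$. Changing some arguments from $U$ to $\#$ either leaves its value unchanged or turns it into $\#$. So all connectives are monotone. Since $\#$ is both accepted and rejected, every refuted sequent is refuted by a valuation that sends the atoms into $M$. This replaces Theorem~\ref{th:starred}.

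\emph{Expressible functions.} In the formulae built in Theorems~\ref{th:colorings} and~\ref{th:express}, atoms occur only as arguments of some $R_f$ or as first arguments of $\sw$, and only atoms occur in these positions. Both theorems therefore remain true. Moreover, the value of such a formula at $x\in M^n$ is its value at the point obtained from $x$ by replacing $\#$ with $0^*$.

Suppose that $\Pi$ is solvable or $n=1$, and let $\varphi:M^n\to Z$. For each $I\subseteq[n]$ we thus obtain a formula $F_I$, with values in $Z$ throughout $M^n$, that agrees with $\varphi$ on the tuples whose starred coordinates are exactly those in $I$. A binary tree of connectives $\sw'(p_i,\cdot,\cdot)$ selects the right $F_I$, and so defines $\varphi$ on $M^n$. In particular, for each $u\in M$ there is a formula $\theta_u$ with value $1$ at $u$ and $0$ on the rest of $M$. Corollary~\ref{cor:pointwise} follows as before.

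\emph{Inexpressible functions.} Theorems~\ref{th:legal} and~\ref{th:degree} remain true. A formula $R_f(F_1,\dots,F_m)$ now treats its compound arguments as $0^*$, so it defines a legal coloring by Fact~\ref{fact:minor}. The formulae $\sw(E,G,H)$ and $\sw'(E,G,H)$ never take a color, and they take the value $\#$ iff $G$ or $H$ does. When such a formula $F$ is total, $w_F=w_G$, except that $w_F=w_H$ for $\sw'$ with compound $E$. The other cases are unchanged.

\emph{Statement (i).} Define $X^p$, $X^c$ and $\varphi$ as before, but on $M^n$. Every formula is now accepted or rejected. So at each tuple we can choose $\varepsilon$ such that $A_i$ is accepted when $\varepsilon_i=1$ and rejected when $\varepsilon_i=0$. This $\varepsilon$ matches some pair, and hence $X^p\cup X^c=M^n$. The value $2$ is both accepted and rejected. So a formula defining $\varphi$ is again accepted exactly on $X^p$ and rejected exactly on $X^c$, and it obeys the rule.

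\emph{Statement (ii).} Construct $F$ as before, now with $A_i=\theta_{1^*}(p_i)$. Then $F$ is rejected at $\pt{[n]}\emptyset$, and takes the value $1$ or $1^*$ at every other point, including $\pt\emptyset{[n]}$. By Theorem~\ref{th:legal} it is total. But $\rho_F=\prod_{i\leq n}\xi_i$ has degree $n>2N$, a contradiction.

\emph{Statement (iii).} The proof is unchanged.
\end{proof}

\subsection{Negations}

For negation, we give the logic a conjunction and ask whether long conjunctions can be negated. Extend $\Lst$ by two values $\mathbf t$ and $\mathbf f$, where $\mathbf t$ belongs to both sets of designated values and $\mathbf f$ to neither. The old connectives treat both new values as $\#$. A new connective $x\wedge y$ yields $\mathbf t$ if both arguments are accepted, $\mathbf f$ if one is rejected, and $\#$ otherwise. The resulting logic is mixed, reflexive and $17$-valued.

\begin{theorem}\label{th:neg}
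Fix a classical rule whose truth function is the negation of one of its arguments. The extended logic has an operator for this rule iff $\Pi$ is solvable.
\end{theorem}

\begin{proof}
Extend the order in the proof of Theorem~\ref{th:starred} by $\#\preceq\mathbf t\preceq1^*$ and $\#\preceq\mathbf f\preceq0^*$. All connectives remain monotone, and acceptance and rejection are preserved upward. So Theorem~\ref{th:starred}, Corollary~\ref{cor:pointwise} and Theorem~\ref{th:st}(i) hold with the same proofs.

Suppose that $\Pi$ is not solvable and that $O$ is an operator for the rule. Take $n>2N$, and let $D=\theta_{1^*}(p_1)\wedge\dots\wedge\theta_{1^*}(p_n)$. Let $E$ be $O(D,\dots,D)$, with any other atoms replaced by $p_1$. By Corollary~\ref{cor:pointwise}(i), $E$ is rejected at $\pt{[n]}\emptyset$ and accepted at every other point.

Write $E$ as a conjunction of one or more formulae that are not themselves conjunctions. All of them are accepted at the other points, and one of them, $F$, is rejected at $\pt{[n]}\emptyset$. Each maximal subformula of $F$ with main connective $\wedge$ is an argument of an old connective, which treats it as $\#$. We may replace it by an old formula that is constantly $\#$, such as a switch with a compound first argument. So $F$ defines the same function as a formula of $\Lst$. It is total and $\rho_F$ has degree $n$, contradicting Theorem~\ref{th:degree}.
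\end{proof}

\subsection{Functional completeness}

Given finitely many operations on a finite set and a subset $I$, one can decide whether every function $I^n\to I$, for every $n$, is the restriction of a term function. It is enough to check $n=2$, since the binary operations on a finite set generate all others \cite{Webb}. The situation changes if outputs are written in a different code from inputs.

\begin{corollary}
Fix an $11$-element set with disjoint $3$-element subsets $I$ and $J$. No algorithm decides, given finitely many operations on this set, whether every function $I^n\to J$, for every $n\geq1$, is the restriction of a term function.
\end{corollary}

\begin{proof}
Take $I=\{0^*,1^*,2^*\}$ and $J=Z$. The set $I\cup U\cup\{\#\}$ has eleven elements and is closed under the connectives of $\Lst$. If $\Pi$ is solvable, every function $I^n\to J$ is obtained, by Theorem~\ref{th:express}. If not, Theorem~\ref{th:degree} shows that for $n>2N$ we cannot obtain the function that is $0$ at $\pt\emptyset\emptyset$ and $1$ elsewhere.
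\end{proof}

\section{Conclusions and open issues}

The relations $st$ and $ts$ both admit a truth-functional Gentzen conditional \cite{CE}. Whether a logic based on one of them can already express its conditionals is nonetheless undecidable. Finite searches succeed for truth tables and for schemata, but no effective criterion covers the extraction of connectives from finite-valued consequence in general. Theorem~\ref{th:tarskian} explains why the difficulty does not arise for Gentzen's rules in Tarskian logics: reflexivity and Cut together reduce a rule to finitely many sequents, which are then inherited by all substitution instances.

Several questions remain.
\begin{itemize}
\item Is the existence of a deduction operator decidable for finite-valued logics that are both reflexive and transitive? Theorem~\ref{th:tarskian} uses multiple conclusions, and our construction uses mixed consequence to disregard some valuations. Neither settles this case.
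\item How many truth values does undecidability require? We have not tried to minimize the numbers $15$ and $17$, and we do not know the answer for $3$-valued and $4$-valued logics.
\item Is the existence of a negation undecidable for transitive logics as well? Theorem~\ref{th:neg} covers only the reflexive case.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Mathematische Zeitschrift} 143, 1975.

\bibitem{BST} D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \emph{Information and Computation} 89, 1990.

\bibitem{Ber} R.~Berger. The undecidability of the domino problem. \emph{Memoirs of the American Mathematical Society} 66, 1966.

\bibitem{BW} D.~Bonnay and D.~Westerst{\aa}hl. Consequence mining: constants versus consequence relations. \emph{Journal of Philosophical Logic} 41, 2012.

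\bibitem{BHJN} S.~Brenner, J.~Hubi\v{c}ka, C.~Jahel and J.~Ne\v{s}et\v{r}il. Parity obstructions to precompact Ramsey expansions. arXiv:2611.38698, 2026.

\bibitem{CE} E.~Chemla and P.~\'Egr\'e. From many-valued consequence to many-valued connectives. arXiv:1809.01066, 2018.

\bibitem{Cob} P.~Cobreros, P.~\'Egr\'e, D.~Ripley and R.~van Rooij. Tolerant, classical, strict. \emph{Journal of Philosophical Logic} 41, 2012.

\bibitem{Cze} J.~Czelakowski. Algebraic aspects of deduction theorems. \emph{Studia Logica} 44, 1985.

\bibitem{DaRe} B.~Da R\'e, D.~Szmuc, E.~Chemla and P.~\'Egr\'e. On three-valued presentations of classical logic. arXiv:2312.16035, 2023.

\bibitem{Fra} S.~Frankowski. Formalization of a plausible inference. \emph{Bulletin of the Section of Logic} 33, 2004.

\bibitem{Kos} A.~Koslow. \emph{A Structuralist Theory of Logic}. Cambridge University Press, 1992.

\bibitem{Lar} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639, 2025.

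\bibitem{Mal} G.~Malinowski. Q-consequence operation. \emph{Reports on Mathematical Logic} 24, 1990.

\bibitem{McK} R.~McKenzie. Tarski's finite basis problem is undecidable. \emph{International Journal of Algebra and Computation} 6, 1996.

\bibitem{Moo} M.~Moore. Finite degree clones are undecidable. arXiv:1811.05056, 2018.

\bibitem{Smo} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. \emph{Proceedings of the 19th ACM Symposium on Theory of Computing}, 1987.

\bibitem{Webb} D.~L. Webb. Generation of any $n$-valued logic by one binary operation. \emph{Proceedings of the National Academy of Sciences} 21, 1935.

\end{thebibliography}

\end{document}
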